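\documentclass[11pt,leqno]{amsart}
\usepackage{amssymb}
\usepackage{enumitem}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Ques}[Thm]{Question}

\def\C{\mathbb{C}}
\def\Z{\mathbb{Z}}
\def\D{\mathcal{D}}
\def\O{\mathcal{O}}
\def\cF{\mathcal{F}}
\def\cG{\mathcal{G}}
\def\cU{\mathcal{U}}
\def\Hom{\mathrm{Hom}}
\def\Stab{\mathrm{Stab}}
\def\Cone{\mathrm{Cone}}
\def\rk{\mathrm{rk}}
\def\cat{\mathrm{cat}}
\def\ra{\rightarrow}

\title[Pseudo-Anosov autoequivalences from one twist]{Pseudo-Anosov autoequivalences from a single spherical twist}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\Psi$ be an autoequivalence of a Calabi--Yau category of dimension at least two, and let $S$ be a spherical object whose $\Psi$-orbit fills the category.
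We prove that for all $k$ outside a set of five consecutive integers, $T_S^k\circ\Psi$ preserves no proper nonzero thick subcategory and is pseudo-Anosov for every Bridgeland stability condition.
The number five is optimal.
We also prove that $T_\O^k\circ(-\otimes L^{-1})$ has these properties for every $k\geq1$ and every ample line bundle $L$ on a Calabi--Yau manifold, and we compute its stretch factor.
For the hyperplane bundle on a quintic threefold it is pseudo-Anosov exactly when $k\neq0,-1$.
\end{abstract}

\maketitle

\section{Introduction}

Thurston \cite{Th} showed that pseudo-Anosov maps of a surface can be recognized by a growth condition: under iteration, the lengths of all essential simple closed curves grow at one and the same exponential rate.
The following theorem is a flexible source of such maps; see \cite{BGZ} for a refinement.

\begin{Thm}[Fathi \cite{Fathi}]
Let $f$ be a mapping class of a closed oriented surface and $\gamma$ a simple closed curve whose $f$-orbit fills the surface.
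Then $T_\gamma^k\circ f$ is pseudo-Anosov except for at most seven consecutive values of $k$.
\end{Thm}

Pseudo-Anosov autoequivalences of triangulated categories were first considered by Dimitrov, Haiden, Katzarkov, and Kontsevich \cite{DHKK}.
We use the definition of Fan, Filip, Haiden, Katzarkov, and Liu \cite{FFHKL}, in which the length of a curve is replaced by the mass $m_\sigma$ of an object for a Bridgeland stability condition $\sigma$.
An autoequivalence $\Phi$ of $\D$ is \emph{pseudo-Anosov}, with \emph{stretch factor} $\lambda>1$, if
\[
\limsup_{n\ra\infty}\frac1n\log m_\sigma(\Phi^nE)=\log\lambda\qquad\text{for every }E\neq0.
\]
A priori this depends on the connected component of $\Stab(\D)$ containing $\sigma$.
If the equality is only required for objects of nonzero class, $\Phi$ is called \emph{weak pseudo-Anosov}.
It is called \emph{irreducible} if $0$ and $\D$ are the only thick subcategories $\mathcal T$ with $\Phi\mathcal T=\mathcal T$.

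Two kinds of weak pseudo-Anosov autoequivalences are constructed in \cite[Theorems 1.4 and 1.5]{FFHKL}: certain words in two spherical twists on the Calabi--Yau categories of the $A_2$-quiver, and $T_\O\circ(-\otimes\O(-1))$ on a quintic threefold.
The lower bounds there come from the central charge, which does not see objects of class zero.
Bae and Lee \cite{BL} overcame this for the first kind: they proved that products of twists of Penner type are pseudo-Anosov on the Calabi--Yau categories of dimension at least three attached to trees.
See \cite{Heng,Kano} for related results on generalized braid groups and on mutation loops.
These works use explicit combinatorial models of the category.
To our knowledge, it has remained open whether the quintic example is pseudo-Anosov.

In this article we prove a sharp categorical version of Fathi's theorem, which needs no such model.
We work under the following assumption.

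\smallskip
\noindent\textbf{Assumption (CY).}
$\D$ is the homotopy category of a pretriangulated dg category over $\C$.
It is idempotent complete, has a split generator $G$, and $\hom(E,F):=\dim\Hom^\bullet(E,F)$ is always finite.
For some $d\geq2$ there are traces $\Hom^d(E,E)\ra\C$ for which the pairings $\mathrm{tr}(gf)$ are perfect and graded symmetric.
Autoequivalences are understood to lift to the dg enhancement.
\smallskip

We put $h(\Phi):=\limsup_{n\ra\infty}\frac1n\log\hom(G,\Phi^nG)$.
A \emph{rank function} is a mass function in the sense of \cite{FFHKL} that is additive on direct sums, for instance $m_\sigma$; see Section~\ref{sec:rank}.

\begin{Def}\label{def:full}
An autoequivalence $\Phi$ is \emph{fully pseudo-Anosov} if it is irreducible, $h(\Phi)>0$, and
\[
\limsup_{n\ra\infty}\frac1n\log\mu(\Phi^{\pm n}G)\geq h(\Phi)
\]
for both signs and every rank function $\mu$ with $\inf_{E\neq0}\mu(E)>0$.
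\end{Def}

Such a $\Phi$ is pseudo-Anosov for \emph{every} stability condition, and also for the complexity and Ext-distance functions of \cite[Section 5]{FFHKL}.
If $\D$ is smooth, all these stretch factors equal $e^{h_\cat(\Phi)}$, where $h_\cat$ is the categorical entropy (Lemma~\ref{lem:full}).

We say that the $\Psi$-orbit of a spherical object $S$ \emph{fills} $\D$ if it split-generates $\D$ and contains an object that is neither orthogonal to $S$ nor a shift of $S$.

\begin{Thm}[see Sections \ref{sec:five} and \ref{sec:A2}]\label{thm:main}
Let $\D$ satisfy \textup{(CY)}, let $\Psi$ be any autoequivalence, and let $S$ be a spherical object whose $\Psi$-orbit fills $\D$.
Then there is $k_0\in\Z$ such that $T_S^k\circ\Psi$ is fully pseudo-Anosov for all $k\notin\{k_0,\ldots,k_0+4\}$.

For every $d\geq2$ there is an example in which five consecutive values of $k$ give autoequivalences that are not pseudo-Anosov.
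\end{Thm}

The filling hypothesis is necessary.
If the orbit does not generate, then no $T_S^k\Psi$ is irreducible.
If the second condition fails, then a power of each $T_S^k\Psi$ fixes $S$ up to shift.

For tensor products with line bundles we can locate the exceptional values.
A \emph{Calabi--Yau manifold} is a smooth complex projective variety $X$ of dimension $d\geq2$ with $\omega_X\cong\O_X$ and $H^i(\O_X)=0$ for $0<i<d$.

\begin{Thm}[see Section \ref{sec:CY}]\label{thm:CY}
Let $L$ be an ample line bundle on a Calabi--Yau manifold $X$, and consider $\Phi_k:=T_\O^k\circ(-\otimes L^{-1})$ on $\D^b(X)$.
\begin{enumerate}[label=(\alph*)]
\item For every $k\geq1$, $\Phi_k$ is fully pseudo-Anosov. Its stretch factor is the unique $\lambda>1$ with
\[
k\sum_{j\geq1}h^0(L^j)\,\lambda^{-j}=1.
\]
\item If $h^0(L)\geq4$, then $\Phi_k$ is also fully pseudo-Anosov for every $k\leq-2$.
\item If $X\subset\C\mathbb P^{d+1}$ is a hypersurface of degree $d+2$ and $L=\O(1)$, then $\Phi_k$ is fully pseudo-Anosov for $k\neq0,-1$, and is not pseudo-Anosov for $k=0,-1$.
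\end{enumerate}
\end{Thm}

The case $d=3$, $k=1$ of (c) removes the word ``weak'' from \cite[Theorem 1.5]{FFHKL}.
For $k=1$ and $d\geq3$, the equation in (a) is Fan's formula for the categorical entropy \cite{Fan}.
What is new is that every nonzero object grows at this rate for every stability condition.

Section~\ref{sec:criterion} gives a criterion in which finitely many morphisms play the role of segments of the stable and unstable foliations.
It rests on the theory of rank functions \cite{CL,CGMZ}.
Section~\ref{sec:twist} measures how much two objects twist around $S$ relative to each other.
The use of modules over $\Hom^\bullet(S,S)$ for this purpose follows Keating \cite{Keating}, and Lemma~\ref{lem:I}(e) is in the spirit of her inequality for Floer ranks.
Spaces similar to our $I_k$ appear, in dimension one, in work of Polishchuk \cite{Pol}.
Section~\ref{sec:five} proves Theorem~\ref{thm:main}, starting from Fathi's idea of comparing a forward and a backward iterate of $S$.
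Section~\ref{sec:examples} contains the examples, and Section~\ref{sec:open} some open questions.

\section{Filling morphisms and pseudo-Anosov autoequivalences}\label{sec:criterion}

A \emph{morphism} is a homogeneous element of $\Hom^\bullet(E,F)$ of any degree.
We suppress shifts and Koszul signs where they play no role.
We write $E\sim F$ for isomorphism up to shift, and $\langle\cdots\rangle$ for thick closure.

An object $A$ is \emph{$\Phi$-generating} if $\langle\Phi^nA:n\in\Z\rangle=\D$.
Since $\D$ has a split generator, every sufficiently long string of consecutive objects $\Phi^nA$ then generates $\D$.
Hence for every $E\neq0$,
\begin{equation}\label{eq:often}
\hom(A,\Phi^nE)\neq0\text{ for infinitely many }n>0\text{ and infinitely many }n<0.
\end{equation}

\subsection{Rank functions}\label{sec:rank}

A rank function \cite{CL} is a map $\mu\colon\mathrm{Ob}(\D)\ra\mathbb R_{\geq0}$ that is invariant under shifts, additive on direct sums, and subadditive on exact triangles.
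For $f\colon E\ra F$ one sets
\[
\mu(f):=\tfrac12\big(\mu(E)+\mu(F)-\mu(\Cone f)\big).
\]
By \cite[Theorem 3.11]{CGMZ}, the rule $\mathrm{im}\,\Hom(-,f)\mapsto\mu(f)$ defines a non-negative function on the abelian category $\mathrm{mod}\,\D$ of finitely presented functors, and this function is additive on short exact sequences.
In particular $\mu(f'ff'')\leq\mu(f)$, and $\mu(F)=\mu(f)+\mu(g)$ if $f\colon E\ra F$ and $g\colon F\ra E'$ are consecutive in a triangle.

For each object $E$ we have the rank function $\rk_E:=\hom(-,E)=\hom(E,-)$.
The number $\rk_E(f)$ is the rank of $\Hom^\bullet(f,E)$, and also that of $\Hom^\bullet(E,f)$.
The mass $m_\sigma$ is a rank function by \cite[Proposition 3.3]{Ikeda}.
Stability conditions are assumed to satisfy the support property with respect to a lattice of finite rank, so $\inf_{E\neq0}m_\sigma(E)>0$.

\begin{Lem}\label{lem:full}
Inverses and conjugates of fully pseudo-Anosov autoequivalences are fully pseudo-Anosov.
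A fully pseudo-Anosov $\Phi$ is pseudo-Anosov for every $m_\sigma$, for $\hom(G,-)$, and for the complexity function $\delta_G$.
If $\D$ is smooth, each stretch factor equals $e^{h(\Phi)}=e^{h_\cat(\Phi)}$.
\end{Lem}

\begin{proof}
The first claim holds because $h(\Phi)$ does not depend on $G$, and $h(\Phi^{-1})=h(\Phi)$ by Serre duality.
For any mass function, the objects of growth rate at most a given number form an invariant thick subcategory.
By irreducibility, all nonzero objects therefore grow at the same rate as $G$.
This rate is at least $h(\Phi)$; for $\delta_G$, use $\hom(G,E)\leq\hom(G,G)\delta_G(E)$.
It is at most $h_\cat(\Phi)$ by the same inequality and \cite[Theorem 3.5]{Ikeda}.
Finally, $h_\cat(\Phi)=h(\Phi)$ for smooth proper categories \cite[Section 2]{DHKK}.
\end{proof}

\subsection{A criterion}

Let $H$ be a homological functor from $\D$ to vector spaces.
We write $H(E)$ for $\bigoplus_iH(E[i])$, and say that $H$ \emph{kills} a morphism if it sends all its shifts to zero.

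\begin{Def}
Let $\cF,\cG$ be nonempty finite sets of nonzero morphisms.
The pair $(\cF,\cG)$ is \emph{filling} for $\Phi$ if every homological functor that kills $\Phi^nf$ for all $n\in\Z$ and $f\in\cF\cup\cG$ is zero.

We denote by $c(f,E)$ the largest $N$ such that a direct sum of $N$ shifts of $f$ factors through $E$, and put $c(\cF,E):=\min_{f\in\cF}c(f,E)$.
\end{Def}

Note that $c(f,E)\,\mu(f)\leq\mu(E)$ for every rank function $\mu$.

\begin{Prop}\label{prop:criterion}
An autoequivalence $\Phi$ is fully pseudo-Anosov if the following hold.
\begin{enumerate}[label=(\roman*)]
\item For each $E\neq0$, either $E$ is $\Phi$-generating, or there are a filling pair $(\cF,\cG)$ and $n,n'\in\Z$ with $c(\cF,\Phi^nE)>0$ and $c(\cG,\Phi^{n'}E)>0$.
\item The sequence $e_n:=\hom(G,\Phi^nG)$ is unbounded.
\item There are a filling pair $(\cF,\cG)$, nonzero objects $E_0,A,B$, and a constant $C$ such that for all $n\gg0$,
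\begin{align*}
\hom(A,\Phi^nE_0)&\leq C\big(1+c(\cF,\Phi^nE_0)\big),\\
\hom(B,\Phi^{-n}E_0)&\leq C\big(1+c(\cG,\Phi^{-n}E_0)\big).
\end{align*}
\end{enumerate}
\end{Prop}

\begin{proof}
Let $\mathcal T$ be an invariant thick subcategory containing some $E\neq0$.
If $E$ is $\Phi$-generating, then $\mathcal T=\D$.
Otherwise $\Hom_{\D/\mathcal T}(G,-)$ kills all translates of a filling pair by (i).
This functor is then zero, so $G\in\mathcal T$.
Thus $\Phi$ is irreducible.

Put $c_n^+:=c(\cF,\Phi^nE_0)$ and $c_n^-:=c(\cG,\Phi^{-n}E_0)$.
The objects $E_0,A,B$ are $\Phi$-generating by irreducibility.
So there are $C_1,N$ with $e_n\leq C_1\sum_{|i|\leq N}\hom(A,\Phi^{n+i}E_0)$ for all $n\in\Z$, and likewise for $B$.
Since $e_{-n}=e_n$, conditions (ii) and (iii) show that both sequences $c_n^\pm$, $n\geq1$, are unbounded, and that
\begin{equation}\label{eq:cgrowth}
\limsup_{n\ra\infty}\tfrac1n\log c_n^\pm\geq h(\Phi).
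\end{equation}

Let $\mathcal S\subset\mathrm{mod}\,\D$ be the Serre subcategory generated by the images of all shifts of the morphisms $\Phi^nf$, $f\in\cF\cup\cG$.
Compose $\D\ra(\mathrm{mod}\,\D)/\mathcal S$ with a faithful exact functor to abelian groups.
The result is a homological functor, with values in vector spaces as $\D$ is $\C$-linear, and it kills all $\Phi^nf$.
Hence it is zero, and $\Hom(-,G)\in\mathcal S$.
So $\Hom(-,G)$ has a finite filtration by subquotients of the generators of $\mathcal S$.
This gives $C_2,N'$ such that every rank function satisfies
\[
\mu(G)\leq C_2\sum_{|i|\leq N'}\ \sum_{f\in\cF\cup\cG}\mu(\Phi^if).
\]
For $f\in\cF$ and $|i|\leq N'$ we have $c_n^+\mu(\Phi^if)\leq\mu(\Phi^{n+i}E_0)\leq C_3\,\mu(\Phi^nG)$, and similarly for $\cG$.
Applying this to $\mu\circ\Phi^j$ gives
\begin{equation}\label{eq:key}
\mu(\Phi^jG)\leq C_4\left(\frac{\mu(\Phi^{j+n}G)}{c_n^+}+\frac{\mu(\Phi^{j-m}G)}{c_m^-}\right)
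\end{equation}
whenever $c_n^+,c_m^->0$, with $C_4$ independent of $\mu,j,n,m$.

First take $\mu=\rk_G$ and fix $n,m\geq1$ with $c_n^+,c_m^-\geq4C_4$.
Then $\max(e_{j+n},e_{j-m})\geq2e_j$ for all $j$.
For each $t$ we thus find $j$ with $|j|\leq t(n+m)$ and $e_{|j|}\geq2^t$.
Hence $h(\Phi)>0$.

Now suppose $\mu\geq\varepsilon>0$ on nonzero objects.
Fix $m$ with $C_4\mu(G)/c_m^-\leq\varepsilon/2$ and take $j=m$ in \eqref{eq:key}.
We get $\mu(\Phi^{m+n}G)\geq\varepsilon c_n^+/2C_4$ for all $n$.
By \eqref{eq:cgrowth}, this is the required bound for $\Phi$.
The bound for $\Phi^{-1}$ is symmetric.
\end{proof}

\section{Twisting around a spherical object}\label{sec:twist}

Fix a spherical object $S$, and let $\epsilon\in\Hom^d(S,S)$ have trace one.
Write $T:=T_S$, $V(E):=\Hom^\bullet(S,E)$ and $a(E):=\dim V(E)$.
Serre duality identifies $\Hom^\bullet(E,S)$ with $V(E)^*$.
Recall from \cite{ST} that $TS=S[1-d]$, that $\Phi T_S\Phi^{-1}\cong T_{\Phi S}$, and that there are functorial triangles
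\begin{gather*}
V(E)\otimes S\ra E\xrightarrow{\ \eta\ }TE\xrightarrow{\ \partial\ }V(E)\otimes S[1],\\
T^{-1}E\xrightarrow{\ \eta'\ }E\ra\Hom^\bullet(E,S)^*\otimes S\ra T^{-1}E[1].
\end{gather*}
For $f\colon E\ra F$, the condition $V(f)=0$ is equivalent to factoring through $\eta\colon E\ra TE$, and also to factoring through $\eta'\colon T^{-1}F\ra F$.

An object is \emph{$S$-free} if it has no nonzero direct summand in $\langle S\rangle$.
This property is preserved by $T^{\pm1}$.

\begin{Lem}\label{lem:free}\mbox{}
\begin{enumerate}[label=(\alph*)]
\item If $E$ is not $S$-free, then $S\in\langle E\rangle$. Objects with $a(E)=1$, and spherical objects $E\not\sim S$, are $S$-free.
\item If $E,F$ are $S$-free and $f\colon E\ra F$ factors through an object of $\langle S\rangle$, then $V(f)=0$.
\item If $E,F$ are $S$-free and $V(f)\neq0$ for some $f\colon E\ra T^{-k}F$ with $k\geq1$, then $S\in\langle E,F\rangle$.
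\end{enumerate}
\end{Lem}

\begin{proof}
We use the standard Koszul duality for a spherical object; see \cite{Jor,KYZ}.
The dg endomorphism algebra of $S$ is formal.
Since $d\geq2$, its dg modules with finite dimensional cohomology are generated by the simple module.
They form a category equivalent to $\mathrm{Perf}(R)$, where $R=\C[u]$ and $\deg u=1-d$.
So $\mathrm{RHom}(S,-)$ gives an exact functor $M\colon\D\ra\mathrm{Perf}(R)$ with $M(S)\sim R/u$ and
\[
\Hom^\bullet(Y,E)\cong\Hom^\bullet(MY,ME)\qquad\text{for }Y\in\langle S\rangle.
\]
Every object of $\mathrm{Perf}(R)$ is a finite sum of shifts of $R$ and of the modules $R/u^n$.
The subcategory $\langle S\rangle$ corresponds to the torsion modules.

Suppose $M(E)$ has a nonzero torsion summand.
Its inclusion is $M(i)$ for some $i\colon Y\ra E$ with $Y\in\langle S\rangle$, and $\Hom^\bullet(Y,i)$ is injective.
By Serre duality $\Hom^\bullet(i,Y)$ is surjective, so $i$ splits.
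Hence $E$ is $S$-free if and only if $M(E)$ is free.
In that case $M(E)$ has rank $a(E)$.

(a) The cone of multiplication by $u$ on $R/u^n$ is a sum of two shifts of $R/u$, which gives the first claim.
The others follow from $\hom(R/u,R/u^n)=2$ and $\hom(R/u^n,R/u^n)=2n$, since spherical objects are indecomposable.

(b) A morphism between free modules is determined by its effect on cohomology.
If it factors through a torsion module, it vanishes.
So $M(f)=0$, and hence $V(f)=0$.

(c) Let $g\colon E\ra F$ be the composite of $f$ with $k$ maps $\eta'$.
Then $V(g)=0$, so $a(\Cone\,g)=a(E)+a(F)$.
Each $M(\eta')$ is a map of free modules with torsion cone, so it is injective.
Hence $M(g)\neq0$, and $M(\Cone\,g)$ has rank less than $a(E)+a(F)$.
Therefore $\Cone\,g$ is not $S$-free, and (a) applies.
\end{proof}

If $F$ is $S$-free, then every composite $S\ra F\ra S$ is a multiple of $\epsilon$.
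By Serre duality $\epsilon$ acts by zero on $V(F)$, so $\partial$ induces a natural isomorphism $V(TF)\cong V(F)\otimes\epsilon$.
We use it to identify all the spaces $V(T^kF)$ with $V(F)$, up to a shift of grading.

\begin{Def}
For $S$-free objects $E,F$ and $k\in\Z$, let
\[
I_k(E,F)\subset\Hom_\C(V(E),V(F))
\]
be the image of $\Hom^\bullet(E,T^kF)$ under $V$. It is a graded subspace.
\end{Def}

\begin{Lem}\label{lem:I}
Let $E,F,F'$ be $S$-free.
\begin{enumerate}[label=(\alph*)]
\item $I_k(T^iE,T^jF)=I_{k+j-i}(E,F)$ and $I_k(F,F')\,I_l(E,F)\subset I_{k+l}(E,F')$.
\item $I_1(E,F)$ is the kernel of the composition map $V(F)\otimes\Hom^\bullet(E,S)\ra\Hom^\bullet(E,F)$.
For all $k$, the space $I_k(E,F)$ is the annihilator of $I_{1-k}(F,E)$ under the trace pairing.
\item $\sum_{k\leq0}\dim I_k(E,F)\leq\hom(E,F)$.
\item Let $b$ be the codimension of $I_0(E,F)$. Then $c(x,E)\geq a(E)-b$ for each nonzero $x\colon S\ra F$, and $c(y,F)\geq a(F)-b$ for each nonzero $y\colon E\ra S$.
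\item If $k\geq1$ and $I_{-k}(F,F')$ contains a linear map of rank $r$, then
\[
\hom(F,E)+\hom(F',E)\geq kr\,a(E).
\]
\end{enumerate}
\end{Lem}

\begin{proof}
Part (a) follows from the naturality of the identifications.

(b) By construction, $I_1(E,F)$ is the image of $\Hom^\bullet(E,\partial)$, which is the kernel of composition.
The transpose of composition is $V\colon\Hom^\bullet(F,E)\ra\Hom_\C(V(F),V(E))$.
This proves the case $k=1$, and (a) gives the rest.

(c) For $j\geq0$ let $K_j$ be the image of the map $\Hom^\bullet(E,T^{-j}F)\ra\Hom^\bullet(E,F)$ induced by the maps $\eta'$.
Morphisms in its kernel factor through $\langle S\rangle$.
By Lemma~\ref{lem:free}(b), $V$ descends to a surjection $K_j\ra I_{-j}(E,F)$.
This vanishes on $K_{j+1}$ because $V(\eta')=0$.

(d) The graded subspace $\{w\in V(E)^*:x\otimes w\in I_0(E,F)\}$ has codimension at most $b$.
Choose a homogeneous basis $w_i$ of it, morphisms $\phi_i\colon E\ra F$ with $V(\phi_i)=x\otimes w_i$, and homogeneous $v_j\in V(E)$ with $w_i(v_j)=\delta_{ij}$.
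Then $\phi_iv_j=\delta_{ij}x$, which is the required factorization.
The second statement is dual.

(e) Let $\phi$ be the given map.
For $i,j\leq0$ with $i+j=1-k$ we have $I_j(F,E)\supset I_{1-i}(F',E)\,\phi$.
Composition with $\phi$ has rank $r\,a(E)$ on $\Hom_\C(V(F'),V(E))$.
So (b) gives
\[
\dim I_j(F,E)+\dim I_i(E,F')\geq r\,a(E).
\]
Sum over the $k$ pairs $(i,j)$ and apply (c).
\end{proof}

\begin{Lem}\label{lem:kill}
Let $g\colon S\ra F$ and $g'\colon F\ra S$ satisfy $g'g\neq0$.
If a homological functor $H$ kills $g$ and $Tg'$, then $H(S)=0$.
\end{Lem}

\begin{proof}
Since $H$ kills $g$, the subspace $g\otimes H(S)$ of $V(F)\otimes H(S)$ lies in the image of $H(\partial)$.
By naturality, $(V(g')\otimes1)\circ\partial=\partial\circ Tg'$, which is killed by $H$.
Hence $g'g\otimes H(S)=0$.
\end{proof}

\section{At most five exceptional values}\label{sec:five}

In the first two subsections, $S$ is $\Phi$-generating, $p\geq1$, and
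\[
\Omega:=\Phi^p,\qquad P:=\Omega^{-1}S,\qquad Q:=\Omega S,\qquad s:=a(P)=a(Q).
\]
We assume $s\geq1$ and $Q\not\sim S$, so that $P$ and $Q$ are $S$-free.
Note that $\hom(P,E)=a(\Omega E)$ and $\hom(Q,E)=a(\Omega^{-1}E)$.
Replacing $\Phi$ by $\Phi^{-1}$ exchanges $P$ and $Q$.

By Lemma~\ref{lem:I}(a)--(c), for $m\geq1$ we have
\begin{equation}\label{eq:linear}
\hom(P,T^mP)\geq\sum_{k=1-m}^m\dim I_k(P,P)=ms^2.
\end{equation}
If the sequence $e_n=\hom(G,\Phi^nG)$ is bounded, then so is $\hom(P,\Phi^nS)$.
In this case the whole orbit of $T^mP$ is $S$-free for $m\gg0$.
If $e_n$ is unbounded, then $\Phi^nS\not\sim S$ for $n\neq0$, because $S$ is $\Phi$-generating.
In both cases there is $E_0\neq0$ such that $\Phi^nE_0$ is $S$-free for all $n\neq0$.

By Lemma~\ref{lem:free}(a), condition (i) of Proposition~\ref{prop:criterion} only needs to be checked for objects whose whole orbit is $S$-free.

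\subsection{Large twisting}

Let $\cF$ be a homogeneous basis of $\Hom^\bullet(T^{-1}Q,S)$.
For $j\geq1$, let $\cG_j$ be a homogeneous basis of $\Hom^\bullet(S,T^jP)$.
For $S$-free $E$, Lemma~\ref{lem:I}(a)--(d) gives
\begin{equation}\label{eq:carry}
\begin{aligned}
c(\cF,E)&\geq a(E)-\dim I_0(E,Q)\geq a(E)-a(\Omega^{-1}E),\\
c(\cG_j,E)&\geq a(E)-\dim I_{1-j}(P,E)\geq a(E)-a(\Omega E).
\end{aligned}
\end{equation}

\begin{Lem}\label{lem:expand}
Suppose that $(\cF,\cG_j)$ is filling for some $j\geq1$, and that
\begin{equation}\label{eq:expand}
\max\big(a(\Omega E),a(\Omega^{-1}E)\big)\geq\tfrac43\,a(E)\qquad\text{for all $S$-free }E.
\end{equation}
Then $\Phi$ is fully pseudo-Anosov.
\end{Lem}

\begin{proof}
Let $E\neq0$ be such that $\Phi^nE$ is $S$-free for $n\neq0$, and put $a_n:=a(\Phi^nE)$.
Consider the positive $n$ in one residue class modulo $p$.
If $a_n\neq0$ and $a_{n-p}\leq a_n$ for one of them, then $a_{n+p}\geq\frac43a_n$, and this persists by induction.
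Otherwise $a_n$ is eventually zero on this class.
By \eqref{eq:often}, the first alternative occurs for some class.

Hence $a_n$ is unbounded, and $c(\cF,\Phi^nE)\geq a_n/4$ for $n\gg0$ by \eqref{eq:carry}.
In the same way $c(\cG_j,\Phi^{-n}E)\geq a_{-n}/4$ for $n\gg0$.
Together with \eqref{eq:often}, this gives all three conditions of Proposition~\ref{prop:criterion}, with $A=B=S$.
\end{proof}

\begin{Prop}\label{prop:large}
If $I_{-k}(P,Q)\neq0$ for some $k\geq3$, or if $\dim I_{-2}(P,Q)\geq2$, then $\Phi$ is fully pseudo-Anosov.
\end{Prop}

\begin{proof}
We apply Lemma~\ref{lem:expand}.
To see that a pair is filling, it suffices to show that $H(S)=0$ whenever $H$ kills all its translates.
Indeed, the same then holds for each $H\circ\Phi^n$.

Suppose $I_{-k}(P,Q)\neq0$ with $k\geq3$.
Lemma~\ref{lem:I}(e) gives \eqref{eq:expand}.
There is a nonzero composite
\[
S\ra T^{k-2}P\ra T^{-2}Q\ra S.
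\]
Lemma~\ref{lem:kill} with $F=T^{-2}Q$ shows that $(\cF,\cG_{k-2})$ is filling.

Now suppose $\phi_1,\phi_2\colon TP\ra T^{-1}Q$ induce linearly independent maps on $V$.
These cannot both have rank one with the same kernel and the same image.
So they assemble to an element of rank at least two in $I_{-2}(P\oplus P,Q)$ or in $I_{-2}(P,Q\oplus Q)$.
Lemma~\ref{lem:I}(e) again gives \eqref{eq:expand}.

Let $H$ kill all translates of $\cF\cup\cG_1$, and put $W:=\Hom^\bullet(Q,S)$.
Since $Q\not\sim S$, the triangles
\[
Q\ra W^*\otimes S\ra T^{-1}Q[1],\qquad T_QS[-1]\ra W\otimes Q\ra S
\]
identify $W^*$ with both $\Hom^\bullet(S,T^{-1}Q)$ and $\Hom^\bullet(T_QS,Q)$.
The functor $H$ kills the morphisms
\[
\phi_ix\colon S\ra T^{-1}Q\quad(x\in\cG_1),\qquad\Omega(y\phi_i)\colon T_QS\ra Q\quad(y\in\cF).
\]
Each family spans a nonzero subspace of $W^*$, and one of the two subspaces has dimension at least two.
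So we can choose linearly independent homogeneous $\xi,\zeta\in W^*$, with $\xi$ in the first family and $\zeta$ in the second.
Choose a homogeneous $w_0\in W$ with $\xi(w_0)=0$ and $\zeta(w_0)\neq0$.

Let $z\in H(S)$.
As $H$ kills $\xi$, the first triangle gives $q\in H(Q)$ with $H(w)q=\xi(w)z$ for all $w\in W$.
In particular $H(w_0)q=0$, so $w_0\otimes q$ comes from $H(T_QS)$ by the second triangle.
As $H$ kills $\zeta$, we get $\zeta(w_0)q=0$.
Hence $q=0$, and so $z=0$.
\end{proof}

\subsection{The case $s=1$}

Assume $s=1$ and put $D:=TP$.
Let $\pi\colon Q\ra S$ be nonzero.
Its cone is $\Omega D=T_QS\sim T^{-1}Q$, so there is a triangle
\[
Q\xrightarrow{\ \pi\ }S\xrightarrow{\ \xi\ }\Omega D\xrightarrow{\ \Omega\zeta\ }Q[1]
\]
with $\xi$ and $\zeta\colon D\ra S$ nonzero.
We have $\cG_1=\{x\colon S\ra D\}$ and $\cF=\{y\colon\Omega D\ra S\}$.
Each of $\pi,\xi,\zeta,x,y$ spans its space $\Hom^\bullet$.

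\begin{Prop}\label{prop:one}
Suppose that $s=1$, that $D$ is $\Phi$-generating, and that for some $j\geq1$ there is a nonzero composite
\begin{equation}\label{eq:V}
\Omega^{j-1}S\ra S\xrightarrow{\ x\ }D\ra\Omega^jD.
\end{equation}
Then $\Phi$ is fully pseudo-Anosov.
A composite \eqref{eq:V} with $j=1$ exists if $I_{-2}(P,Q)\neq0$.
\end{Prop}

\begin{proof}
The last claim holds because $I_{-2}(P,Q)=I_0(D,\Omega D)$.

Up to a scalar, the composite \eqref{eq:V} is $\Omega^{j-1}\xi$.
It pairs nontrivially with $\Omega^{j-1}y$.
By the symmetry of the trace, the composite
\begin{equation}\label{eq:Vdual}
D\ra\Omega^jD\xrightarrow{\ \Omega^{j-1}y\ }\Omega^{j-1}S\ra S
\end{equation}
is nonzero, so it is $\zeta$ up to a scalar.
A homological functor killing all translates of $x$ and $y$ therefore kills those of $\xi$ and $\zeta$, and so vanishes on the orbit of $D$.
Thus $(\cF,\cG_1)$ is filling.

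For any object $E$ put
\[
\alpha(E):=\rk_E(\xi)=a(E)-\rk_E(\pi),\qquad\beta(E):=\rk_E(\zeta)=a(E)-\rk_{\Omega E}(\pi).
\]
Write $a_n,\alpha_n,\beta_n$ for the values of $a,\alpha,\beta$ on $\Phi^nE$. Then
\begin{equation}\label{eq:ab}
\hom(D,\Phi^nE)=\alpha_{n+p}+\beta_n,\qquad a_{n+p}-a_n=\alpha_{n+p}-\beta_n.
\end{equation}

Let $E$ be $S$-free.
Then $\rk_E(\pi)=\dim I_0(E,Q)$ and $\rk_{\Omega E}(\pi)=\dim I_0(P,E)$.
So \eqref{eq:carry} gives
\begin{equation}\label{eq:cab}
c(y,E)\geq\alpha(E),\qquad c(x,E)\geq\beta(E).
\end{equation}
By \eqref{eq:V}, \eqref{eq:Vdual} and Lemma~\ref{lem:I}(c),
\begin{equation}\label{eq:mono}
\begin{aligned}
\alpha(\Omega^{1-j}E)&\leq\rk_E(x)=\dim I_{-1}(P,E)\leq a(\Omega E)-\rk_{\Omega E}(\pi)=\alpha(\Omega E),\\
\beta(\Omega^{j-1}E)&\leq\rk_E(y)=\dim I_{-1}(E,Q)\leq a(\Omega^{-1}E)-\rk_E(\pi)=\beta(\Omega^{-1}E).
\end{aligned}
\end{equation}
We now check the conditions of Proposition~\ref{prop:criterion}.

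(i) Let $E\neq0$ have $S$-free orbit.
If all $\alpha_n$ vanish, then $a_{n+p}=a_n-\beta_n$.
As $a_n\geq0$, this forces $\beta_n=0$ for $n\gg0$.
Then $\hom(D,\Phi^nE)=0$ for $n\gg0$, contradicting \eqref{eq:often}.
If all $\beta_n$ vanish, the same argument applies for $n\ll0$.
Now use \eqref{eq:cab}.

(ii) Suppose $e_n$ is bounded, and take $E=T^mP$ with $m\geq3$ so large that its orbit is $S$-free.
The sequence $b_n:=\sum_{i=0}^{j-1}a_{(n+i)p}$, $n\in\Z$, is bounded.
By \eqref{eq:ab},
\[
b_{n+2}-2b_{n+1}+b_n=(\alpha_{(n+j+1)p}-\alpha_{(n+1)p})+(\beta_{np}-\beta_{(n+j)p}),
\]
and both brackets are non-negative by \eqref{eq:mono}.
A bounded convex sequence on $\Z$ is constant, so both brackets vanish.
Hence $\alpha_p=\alpha_{p-jp}\leq\rk_E(x)\leq a(E)=1$.
But $\alpha_p\geq a_p-a_0\geq m-1$ by \eqref{eq:ab} and \eqref{eq:linear}, a contradiction.

(iii) By (ii), $\Phi^nS$ is $S$-free for $n\neq0$.
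Take $E=E_0=S$.
By \eqref{eq:mono}, $\beta_n$ and $\alpha_{-n}$ are bounded for $n\geq0$.
So \eqref{eq:ab} and \eqref{eq:cab} give (iii) with $A=\Omega D$ and $B=D$.
\end{proof}

\subsection{The degenerate case}

It remains to deal with the situation where $D$ fails to generate.
Let $D$ be any spherical object with $a(D)=1$, shifted so that $V(D)$ lies in degree zero.
The triangles defining the twists give
\[
TT_DS=D[1-d],\qquad T_DTD=S[1].
\]
The twists $T$ and $T_D$ satisfy the braid relation \cite{ST}, so both commute with
\[
\iota:=(TT_D)^3=T^2T_DT^2T_D.
\]
The formulas above give $\iota S=S[4-3d]$, and by symmetry $\iota D=D[4-3d]$.

\begin{Lem}\label{lem:iota}
Let $Y\not\sim T^{-1}D$ be a spherical object with $a(Y)=1$ and
\[
I_0(Y,D)=I_0(D,Y)=I_{-1}(D,Y)=0.
\]
Then there is a morphism $\kappa\colon\iota^{-1}Y\ra Y$ with $V(\kappa)\neq0$ and $\Hom^\bullet(D,\kappa)=0$.
\end{Lem}

\begin{proof}
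Shift $Y$ so that $V(Y)$ lies in degree zero.
Put $Z:=T_DT^2Y$ and $F:=T^2Z=\iota T_D^{-1}Y$.
They are $S$-free because $Y\not\sim T^{-1}D$.
Let $\nu\colon F\ra\iota Y$ be the image under $\iota$ of the natural map $T_D^{-1}Y\ra Y$.
Then $\Hom^\bullet(D,\nu)=0$.

Since $I_0(Y,D)=0$, all composites $S\ra Y\ra D$ vanish, so the generator of $V(Y)$ lifts to $T_D^{-1}Y$.
Hence $V(\nu)$ is a nonzero functional on $V(F)$.
It is supported in degree $3d-4$, the degree of $V(\iota Y)$.
It suffices to find $\theta\colon Y\ra F$ with $V(\nu\theta)\neq0$, and to put $\kappa:=\iota^{-1}(\nu\theta)$.

Suppose there is no such $\theta$.
By Lemma~\ref{lem:I}(b), the functional $V(\nu)$ lies in $I_1(F,Y)$.
As $V(TY)$ lies in degree $d-1$, it is induced by a morphism $F\ra TY$ of degree $3-2d$.
Applying $T^{-2}$, we get $\psi\colon Z\ra T^{-1}Y$ of degree $3-2d$ with $V(\psi)\neq0$.

The object $T^2Y$ is an iterated extension of $Y$, $S[1]$ and $S[2-d]$.
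So $\Hom^i(T^2Y,Y)=0$ for $i<2-d$, and in particular for $i=3-2d$.
Therefore $\eta'\psi\colon Z\ra Y$ vanishes on composing with the natural map $T^2Y\ra T_DT^2Y=Z$, and factors through a sum of shifts of $D$.

Since $I_0(D,Y)=I_{-1}(D,Y)=0$, every morphism $D\ra Y$ lifts to $T^{-2}Y$.
So $\eta'\psi=\eta'\eta'\psi'$ for some $\psi'\colon Z\ra T^{-2}Y$.
Then $\psi-\eta'\psi'$ factors through a sum of shifts of $S$.
Lemma~\ref{lem:free}(b) gives $V(\psi)=V(\eta'\psi')=0$, a contradiction.
\end{proof}

From now on the $\Psi$-orbit of $S$ fills $\D$, and $p\geq1$ is minimal with $s:=a(\Psi^pS)\neq0$.
Then $\Psi^pS\not\sim S$, since otherwise each $\Psi^nS$ would be orthogonal to $S$ or a shift of $S$.
For $k\in\Z$ we have
\begin{equation}\label{eq:power}
(T^k\Psi)^p=T^k\,\Xi_k\,\Psi^p,\qquad\Xi_k:=T_{\Psi S}^k\cdots T_{\Psi^{p-1}S}^k,
\end{equation}
and $\Xi_kS=S$.
The object $S$ is $T^k\Psi$-generating, because the thick closure of its orbit is preserved by $T^{\pm1}$, and hence by $\Psi^{\pm1}$.

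\begin{Prop}\label{prop:degenerate}
Suppose that $s=1$, that $I_{-2}(\Psi^pS,\Psi^{-p}S)\neq0$, and that $\Psi$ is not fully pseudo-Anosov.
Then $T^m\Psi$ is fully pseudo-Anosov for all $m\geq5$.
\end{Prop}

\begin{proof}
By Proposition~\ref{prop:one} applied to $\Psi^{-1}$, the object $T\Psi^pS$ is not $\Psi$-generating.
Put
\[
D:=\Psi^{-p}T\Psi^pS\sim T^{-1}\Psi^{-p}S,\qquad\cU:=\langle\Psi^nD:n\in\Z\rangle,\qquad\Theta:=\Psi^pT_D^{-1}.
\]
Then $a(D)=1$, $S\notin\cU$, $\Theta\cU=\cU$, and $\Theta S\sim\Psi^pTD\sim S$.
The objects $U_n:=\Theta^{-n}D$ are spherical, lie in $\cU$, and have $a(U_n)=1$.

For objects with $a(Y)=a(Y')=1$, write $Y\leq Y'$ if $I_0(Y,Y')\neq0$.
This relation is reflexive and transitive.
It is preserved by every autoequivalence fixing $S$ up to shift, and such autoequivalences commute with $T$.
Put $\Xi:=\Xi_m$. We record four facts.

\begin{enumerate}
\item $Y\leq\Xi Y$ whenever $a(Y)=1$. Indeed, the cone of the natural map $Y\ra\Xi Y$ is orthogonal to $S$.
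\item For all $n,n'$ we have $I_k(U_n,U_{n'})=0$ if $k<0$, and $U_n\leq T^kU_{n'}$ if $k\geq2$. This follows from Lemmas~\ref{lem:free}(c) and \ref{lem:I}(b).
\item $D\leq U_n$ for $n\geq0$. Indeed, $I_0(\Theta D,D)=I_{-2}(\Psi^pS,\Psi^{-p}S)\neq0$.
\item $\iota^{-1}U_n\leq U_n$ for $n\geq0$. This is clear if $U_n\sim D$. Otherwise Lemma~\ref{lem:iota} applies to $Y=T^{-1}U_n$: we have $I_0(D,Y)=I_{-1}(D,Y)=0$ by (2), and $I_0(Y,D)=I_1(U_n,D)=0$ by (3) and Lemma~\ref{lem:I}(b).
\end{enumerate}

We apply Proposition~\ref{prop:one} to the conjugate $\Phi:=T^{-2}(T^m\Psi)T^2$.
By \eqref{eq:power},
\[
\Omega=\Phi^p=\Lambda T_D^{-1},\qquad\text{where }\Lambda:=T^{m-4}\,\Xi\,\Theta\,\iota.
\]
Since $\Lambda S\sim S$, we have $T\Omega^{-1}S\sim TT_DS\sim D$.
So $D$ is the object denoted by that letter in Proposition~\ref{prop:one}.

\smallskip
\noindent\emph{$D$ is $\Phi$-generating.}
By (1) and (4), for $n\geq0$,
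\begin{equation}\label{eq:drift}
\Lambda^{-1}U_n\leq\iota^{-1}T^{4-m}U_{n+1}\leq T^{4-m}U_{n+1}.
\end{equation}
Hence $\Lambda^{-3}D\leq T^{12-3m}U_3\leq T^{-1}D$, where the last step uses (2) and $3m-13\geq2$.
Lemma~\ref{lem:free}(c) gives $S\in\langle\Lambda^{-3}D,D\rangle$.
The thick closure of the $\Phi$-orbit of $D$ is preserved by $T_D^{\pm1}$, and so by $\Lambda^{\pm1}$.
It therefore contains $S$, and equals $\D$.

\smallskip
\noindent\emph{A composite \eqref{eq:V} exists.}
By (1), $T^{m-4}U_{-1}\leq\Lambda D\sim\Omega D$.
If $m\geq6$, then (2) gives $D\leq\Omega D$, which is \eqref{eq:V} with $j=1$.
Let $m=5$. By \eqref{eq:drift} and (2) there are morphisms
\[
\Lambda^{-1}D\ra\iota^{-1}T^{-1}U_1\ra T^{-1}U_1\ra TU_{-1}\ra\Omega D
\]
that induce isomorphisms on $V$.

We can arrange that their composite $\phi$ satisfies $\Hom^\bullet(D,\phi)=0$.
If $U_1\not\sim D$, take the second arrow from Lemma~\ref{lem:iota}.
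If $U_1\sim D$, then $U_{-1}\sim D$ and the third arrow is a morphism $T_DS\ra T_D^{-1}S$.
Since $D\notin\langle S\rangle$, Lemma~\ref{lem:free}(c) for the spherical object $D$ shows that every morphism $S\ra T_D^{-2}S$ vanishes under $\Hom^\bullet(D,-)$.
So the third arrow does too.

Thus $\phi$ factors through the natural map $\Lambda^{-1}D\ra T_D\Lambda^{-1}D=\Omega^{-1}D$.
Let $v:=\Lambda^{-1}x\colon S\ra\Lambda^{-1}D$.
By naturality, the nonzero morphism $\phi v$ factors as
\[
S\ra T_DS\sim\Omega^{-1}S\xrightarrow{\ T_Dv=\Omega^{-1}x\ }\Omega^{-1}D\ra\Omega D.
\]
Applying $\Omega$ gives \eqref{eq:V} with $j=2$.
\end{proof}

\begin{proof}[Proof of the first part of Theorem \ref{thm:main}]
Put $\Psi_k:=T^k\Psi$.
We have $\Psi_k^iS\sim\Psi^iS$ for $0\leq i<p$, and
\[
\Psi_k^{-p}S\sim P:=\Psi^{-p}S,\qquad\Psi_k^pS\sim Q_k:=T^k\Psi^pS.
\]
In particular, the filling hypothesis and the numbers $p,s$ are unchanged when $\Psi$ is replaced by $\Psi_k^{\pm1}$.

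Suppose that neither $\Psi_k$ nor $\Psi_l$ is fully pseudo-Anosov, and that $l-k\geq5$.
By Lemma~\ref{lem:I}(a),(b),
\[
\dim I_{-2}(P,Q_l)+\dim I_{3+k-l}(Q_k,P)=s^2.
\]
Apply Proposition~\ref{prop:large} to $\Psi_l$ and to $\Psi_k^{-1}$.
It shows that each term on the left is at most one, and that the second vanishes unless $l-k=5$.
Hence $s=1$, and either $I_{-2}(Q_k,P)\neq0$ or $I_{-2}(P,Q_l)\neq0$.

In the first case, Proposition~\ref{prop:degenerate} applied to $\Psi_k$ shows that $\Psi_l$ is fully pseudo-Anosov.
In the second case it applies to $\Psi_l^{-1}$, and shows that $T^{l-k}\Psi_l^{-1}$ is fully pseudo-Anosov; this is a conjugate of $\Psi_k^{-1}$.
Both conclusions contradict our assumption.
So any two exceptional values differ by at most four.
\end{proof}

\section{Examples}\label{sec:examples}

\subsection{The $A_2$-quiver: five is optimal}\label{sec:A2}

Let $\D$ be the $d$-Calabi--Yau category of the $A_2$-quiver, $d\geq2$.
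It is generated by spherical objects $S,D$ with $\hom(S,D)=1$.
The orbit of $S$ under $\Psi=T_D$ fills $\D$, since $D\in\langle S,T_DS\rangle$ and $a(T_DS)=1$.

The twist $T_D$ fixes $D$ up to shift, and $(TT_D)^3=(T^2T_D)^2=\iota$.
The autoequivalence $T^3T_D$ is conjugate to $\iota(T_DT)^{-1}$, whose cube is $\iota^2$.
Finally, $T^4T_D$ is conjugate to $\iota T_D^{-1}$.
So for $0\leq k\leq4$, some power of $T^kT_D$ fixes a nonzero object up to shift, and $T^kT_D$ is not pseudo-Anosov.
This completes the proof of Theorem~\ref{thm:main}.

\subsection{Calabi--Yau manifolds}\label{sec:CY}

Let $\D=\D^b(X)$ and $S=\O$.
We also write $L$ for the functor $-\otimes L$.
The powers of $L$ split-generate $\D$ \cite[Theorem 4]{Orlov}, so $\O$ is $T^kL^{\pm1}$-generating for every $k$.
By Kodaira vanishing, $a(L^{\pm j})=h^0(L^j)$ for $j\geq1$.

\begin{proof}[Proof of Theorem \ref{thm:CY}(a)]
Put $\Phi:=\Phi_k$.
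For an object $E$, let $r(E)$ be the sum of the ranks of its cohomology sheaves.
In this proof, $\alpha(E)$ and $\beta(E)$ denote the ranks, on cohomology at the generic point of $X$, of the maps
\[
E\ra\Hom^\bullet(E,\O)^*\otimes\O\qquad\text{and}\qquad V(E)\otimes\O\ra E.
\]
For $z\in X$ let $g_z\colon\O\ra\O_z$ and $g_z^*\colon\O_z\ra\O[d]$ be Serre dual morphisms.
For $z$ in a dense open set depending on $E$,
\[
r(E)=\hom(\O_z,E),\qquad\alpha(E)=\rk_E(g_z),\qquad\beta(E)=\rk_E(g_z^*).
\]
Each step below involves countably many objects, and we take $z$ very general for them.

Choose $\alpha(E)$ morphisms $\phi_i\colon\O_z\ra E$ such that the $\phi_ig_z$ are linearly independent, and morphisms $w_j\colon E\ra\O$ with $\mathrm{tr}(w_j\phi_ig_z)=\delta_{ij}$.
Then $w_j\phi_i=\delta_{ij}g_z^*$.
This and the dual argument give
\begin{equation}\label{eq:cpoint}
c(g_z^*,E)\geq\alpha(E),\qquad c(g_z,E)\geq\beta(E).
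\end{equation}
In the triangle $\O\ra\O_z\ra T\O_z\ra\O[1]$, the first map is $g_z$ and the last is $f_z:=Tg_z^*$, up to a scalar.
Hence $(\{f_z\},\{g_z\})$ is filling.
Applying $\rk_{TE}$ to the triangle gives
\begin{equation}\label{eq:point}
a(E)=\alpha(TE)+\beta(E),\qquad r(TE)-r(E)=\alpha(TE)-\beta(E).
\end{equation}

Let $p\geq1$ be minimal with $h^0(L^p)\neq0$.
Call an autoequivalence \emph{monotone} if it never decreases $\alpha$ and never increases $\beta$.
The following are monotone.
\begin{itemize}
\item The twist $T$. The morphisms $E\ra\O$ that factor through $g_z^*$ span a space of dimension $\beta(E)$, and they vanish generically. So $\alpha(E)+\beta(E)\leq a(E)$. Apply this to $E$ and to $TE$, and compare with \eqref{eq:point}.
\item The functor $L^{-p}$. A nonzero section of $L^p$ gives a map $L^{-p}\otimes E\ra E$ that is generically invertible.
\item The twists $T_{L^{-i}}$ for $0<i<p$. The map $E\ra T_{L^{-i}}E$ induces isomorphisms on $\Hom^\bullet(\O,-)$ and on $\Hom^\bullet(-,\O)$.
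\end{itemize}
Put $E_n:=\Phi^nE$, and write $a_n,r_n,\alpha_n,\beta_n$ for the values on $E_n$.
By \eqref{eq:power}, for $0\leq i\leq k$,
\begin{equation}\label{eq:monoX}
\alpha_{n-p}\leq\alpha(T^{-i}E_n)\leq\alpha_n,\qquad\beta_n\leq\beta(T^{-i}E_n)\leq\beta_{n-p}.
\end{equation}
Note that $r(T^{-k}E_n)=r_{n-1}$.
Combining \eqref{eq:cpoint}, \eqref{eq:point} and \eqref{eq:monoX}, we obtain
\begin{gather}
c(f_z,E_n)\geq\alpha_{n-p},\qquad c(g_z,E_n)\geq\beta_n,\qquad a_n\leq\alpha_n+\beta_{n-p},\label{eq:X1}\\
k(a_n-2\beta_{n-p})\leq r_n-r_{n-1}\leq k(2\alpha_n-a_n).\label{eq:X2}
\end{gather}

Let $E\neq0$.
If all $\alpha_n$ vanished, then \eqref{eq:X2} and \eqref{eq:often} would make $r_n$ negative for $n\gg0$.
If all $\beta_n$ vanished, then $r_n$ would be negative for $n\ll0$.
So \eqref{eq:X1} gives condition (i) of Proposition~\ref{prop:criterion}.
By \eqref{eq:monoX}, $\beta_n$ and $\alpha_{-n}$ are bounded for $n\geq0$.
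So \eqref{eq:X1} also gives condition (iii), with $A=\Phi^p\O$ and $B=\Phi^{-p}\O$.

For condition (ii) and the stretch factor, let $E$ be the structure sheaf of a point.
Then $\beta(E)=0$ and $L\otimes E\cong E$.
For $1\leq n\leq p$ we have $E_n=T^kT_{L^{-1}}^k\cdots T_{L^{1-n}}^kE$.
Monotonicity and \eqref{eq:monoX} therefore give $\beta(T^{-i}E_n)=0$ for all $n\geq1$ and $0\leq i\leq k$.

For $j\geq1$, the space $\Hom^\bullet(L^j,\O)=H^0(L^j)^*$ is spanned by morphisms that factor through $g_z^*$ for general points $z$.
So if $\beta(F)=0$, all composites $L^j\ra\O\ra F$ vanish, and
\[
\hom(L^j,TF)=\hom(L^j,F)+h^0(L^j)\,a(F).
\]
Hence $\hom(L^j,E_n)=\hom(L^{j+1},E_{n-1})+k\,h^0(L^j)\,a_n$ for $n,j\geq1$.
Since $a_n=\hom(L,E_{n-1})$ and $\hom(L^j,E)=1$, we find
\[
a_n=1+k\sum_{j=1}^{n-1}h^0(L^j)\,a_{n-j},\qquad
\sum_{n\geq1}a_nt^n=\frac{t}{1-t}\Big(1-k\sum_{j\geq1}h^0(L^j)\,t^j\Big)^{-1}.
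\]
This series has radius of convergence $1/\lambda<1$.
Thus (ii) holds and $\Phi$ is fully pseudo-Anosov.
As $\O$ and $E$ are both $\Phi$-generating, $h(\Phi)=\limsup\frac1n\log a_n=\log\lambda$.
Lemma~\ref{lem:full} identifies the stretch factor.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:CY}(b)]
The inverse of $\Phi_{-m}$ is conjugate to $\Phi:=T^mL$, so we consider the latter for $m\geq2$.
We use Section~\ref{sec:five} with $p=1$, $P\sim L^{-1}$ and $Q=T^m(L)$.
Put $W:=H^0(L)$.
By Lemma~\ref{lem:I}(a),(b),
\[
I_{1-m}(P,Q)=I_1(L^{-1},L)=\ker\big(W\otimes W\ra H^0(L^2)\big)\supset\textstyle\bigwedge^2W.
\]
For $m\geq3$, Proposition~\ref{prop:large} applies.

Let $m=2$.
The space $\bigwedge^2W$ contains a tensor of rank four, so Lemma~\ref{lem:I}(e) gives \eqref{eq:expand}.
By Lemma~\ref{lem:expand}, it remains to show that $(\cF,\cG_1)$ is filling.
Let $H$ kill all translates of this pair.
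Consider the complex
\[
N:=[\,W\otimes L\ra L^2\,]
\]
in degrees $0$ and $1$.
We have $N\sim L\otimes T(L)$ and $N^\vee\sim L^{-1}\otimes T^{-1}(L^{-1})$.
These objects are spherical of rank at least three, so they are $S$-free.
Since $H$ kills $\Phi\cF$, it kills $T^2y$ for every $y\colon N\ra L$.
Since it kills $\Phi^{-1}\cG_1$, it kills every morphism $L^{-1}\ra N^\vee$.

We have $\bigwedge^2W\subset H^0(N)\subset W\otimes W$ and $H^0(N\otimes N)\subset W\otimes W\otimes H^0(L^2)$.
Take a nonzero alternating tensor $\omega\in W^{\otimes4}$, and view it in $H^0(N)\otimes H^0(N)$.
Its image in $H^0(N\otimes N)$ is obtained by multiplying the second and fourth factors, so it is zero.
By Lemma~\ref{lem:I}(b), $\omega=V(\phi)$ for some $\phi\colon N^\vee\ra TN$.

Choose $y_1,y_2\in W^*$ such that contracting them with the first and third factors of $\omega$ gives a nonzero tensor.
View them as morphisms $N\ra L$.
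Then $V(Ty_1\circ\phi\circ y_2^\vee)\neq0$, so there is a nonzero composite
\[
\O\ra L^{-1}\xrightarrow{\ y_2^\vee\ }N^\vee\xrightarrow{\ \phi\ }TN\xrightarrow{\ Ty_1\ }T(L)\ra\O.
\]
Lemma~\ref{lem:kill} with $F=TN$ gives $H(\O)=0$.
The same holds for each $H\circ\Phi^n$, so $H=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:CY}(c)]
Here $h^0(L)=d+2\geq4$, so (a) and (b) cover all $k\neq0,-1$.
The functor $\Phi_0$ fixes the structure sheaves of points.
The inverse of $\Phi_{-1}$ is conjugate to $T\circ L$, and $(T\circ L)^{d+2}\cong[2]$ by \cite{CK}.
So neither is pseudo-Anosov.
\end{proof}

\section{Open questions}\label{sec:open}

When $h^0(L)\geq4$, the only value of $k$ that Theorem~\ref{thm:CY} leaves undecided is $k=-1$.

\begin{Ques}
For which pairs $(X,L)$ is $T_\O\circ(-\otimes L)$ pseudo-Anosov?
Is this the case for $L=\O(2)$ on a quintic threefold?
\end{Ques}

Our estimates are asymptotic, and they do not show that a translation length is attained.

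\begin{Ques}
Suppose that a fully pseudo-Anosov autoequivalence preserves a connected component $\Stab^\dagger(\D)$.
Does it act hyperbolically on $\Stab^\dagger(\D)/\C$?
\end{Ques}

\begin{thebibliography}{99}

\bibitem{BL} H.~Bae and S.~Lee,
\emph{Pseudo-Anosov autoequivalences arising from symplectic topology and their hyperbolic actions on stability conditions},
arXiv:2311.07339.

\bibitem{BGZ} S.~Boyer, C.~McA.~Gordon, and X.~Zhang,
\emph{Dehn fillings of large hyperbolic 3-manifolds},
J. Differential Geom. 58 (2001), 263--308.

\bibitem{CK} A.~Canonaco and R.~L.~Karp,
\emph{Derived autoequivalences and a weighted Beilinson resolution},
J. Geom. Phys. 58 (2008), 743--760.

\bibitem{CL} J.~Chuang and A.~Lazarev,
\emph{Rank functions on triangulated categories},
J. Reine Angew. Math. 781 (2021), 127--164.

\bibitem{CGMZ} T.~Conde, M.~Gorsky, F.~Marks, and A.~Zvonareva,
\emph{A functorial approach to rank functions on triangulated categories},
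J. Reine Angew. Math. (2024); arXiv:2209.00898.

\bibitem{DHKK} G.~Dimitrov, F.~Haiden, L.~Katzarkov, and M.~Kontsevich,
\emph{Dynamical systems and categories},
Contemp. Math. 621 (2014), 133--170.

\bibitem{Fan} Y.-W.~Fan,
\emph{Entropy of an autoequivalence on Calabi--Yau manifolds},
Math. Res. Lett. 25 (2018), 509--519.

\bibitem{FFHKL} Y.-W.~Fan, S.~Filip, F.~Haiden, L.~Katzarkov, and Y.~Liu,
\emph{On pseudo-Anosov autoequivalences},
Adv. Math. 384 (2021), 107732. We refer to the revised version of arXiv:1910.12350.

\bibitem{Fathi} A.~Fathi,
\emph{Dehn twists and pseudo-Anosov diffeomorphisms},
Invent. Math. 87 (1987), 129--151.

\bibitem{Heng} E.~Heng,
\emph{Categorification and dynamics in generalised braid groups},
arXiv:2307.13379.

\bibitem{Ikeda} A.~Ikeda,
\emph{Mass growth of objects and categorical entropy},
Nagoya Math. J. 244 (2021), 136--157.

\bibitem{Jor} P.~J{\o}rgensen,
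\emph{Auslander--Reiten theory over topological spaces},
Comment. Math. Helv. 79 (2004), 160--182.

\bibitem{Kano} S.~Kano,
\emph{Categorical dynamical systems arising from sign-stable mutation loops},
arXiv:2105.08332.

\bibitem{Keating} A.~Keating,
\emph{Dehn twists and free subgroups of symplectic mapping class groups},
J. Topol. 7 (2014), 436--474.

\bibitem{KYZ} B.~Keller, D.~Yang, and G.~Zhou,
\emph{The Hall algebra of a spherical object},
J. Lond. Math. Soc. (2) 80 (2009), 771--784.

\bibitem{Orlov} D.~Orlov,
\emph{Remarks on generators and dimensions of triangulated categories},
Mosc. Math. J. 9 (2009), no.~1.

\bibitem{Pol} A.~Polishchuk,
\emph{$A_\infty$-structures associated with pairs of 1-spherical objects and noncommutative orders over curves},
arXiv:1805.11727.

\bibitem{ST} P.~Seidel and R.~Thomas,
\emph{Braid group actions on derived categories of coherent sheaves},
Duke Math. J. 108 (2001), 37--108.

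\bibitem{Th} W.~P.~Thurston,
\emph{On the geometry and dynamics of diffeomorphisms of surfaces},
Bull. Amer. Math. Soc. (N.S.) 19 (1988), 417--431.

\end{thebibliography}
\end{document}
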